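\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Willmore submanifolds in supercritical dimensions]{Partial regularity for Willmore submanifolds in supercritical dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conservation laws have led to full regularity of weak critical points of the Willmore energy of surfaces and, recently, of its scale invariant analogues in all even dimensions. For submanifolds of dimension $n\ge3$, the Willmore energy $\int|H|^2$ and the total curvature $\int|\II|^2$ are supercritical, and no monotonicity formula is known for them.

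We prove that, in every dimension and codimension, a bi-Lipschitz critical point has real analytic image if its second fundamental form is small in the scale invariant Morrey norm. For three-dimensional graphs we remove this assumption. A $W^{2,2}$ Lipschitz graph in $\R^4$ which is critical for the Willmore energy is analytic outside a closed set of zero length, whatever its slope and energy. The same holds for the total curvature in any codimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}
Rivi\`ere \cite{R07} discovered that a critical elliptic system with an antisymmetric potential can be written as a conservation law, and that this forces its solutions to be continuous. Sharp and Topping \cite{ST} developed this into a quantitative theory, which Guo, Xiang and Zheng \cite{GXZ} extended to systems of every even order. Their scheme has two stages. The conservation law gives a decay estimate, and the resulting Morrey bound is then fed into the Riesz potential estimates of Adams \cite{Ad} to gain integrability. In this paper we apply the scheme to curvature energies above their critical dimension.

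A \emph{weak immersion} of a domain in $\R^n$ into $\R^N$ is a map $\Phi\in W^{2,2}\cap W^{1,\infty}$ whose induced metric $g$ is uniformly positive definite. Let $\II$ be its second fundamental form, $H=\operatorname{tr}_g\II$, and $d\mu=\sqrt{\det g}\,dx$. We consider
\begin{equation}\label{energy}
\cE(\Phi)=\int\big(c_1|H|^2+c_2|\II|^2\big)\,d\mu,\qquad c_1+c_2>0 .
\end{equation}
The choices $(c_1,c_2)=(1,0)$ and $(0,1)$ give the Willmore energy and the total curvature. As usual, $\Phi$ is called \emph{critical} if $\frac{d}{ds}\cE(\Phi+sw)|_{s=0}=0$ for all $w\in C_c^\infty$ with values in $\R^N$.

When $n=2$ the energy is scale invariant. Simon \cite{Si} proved regularity of minimizers, and Kuwert and Sch\"atzle \cite{KS} proved curvature estimates for smooth critical points. Rivi\`ere \cite{R08} obtained regularity of weak critical points from a system of conservation laws, which Bernard \cite{Be} identified with Noether currents; see also the survey \cite{LMR}. This theory has now been carried to higher dimensions by raising the order of the energy so that it remains scale invariant. Bernard, Lan, Martino and Rivi\`ere \cite{BLMR} treated $n=4$, and Lan \cite{Lan} treated all even $n$.

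For the energy \eqref{energy} itself, the dimensions $n\ge3$ are supercritical, and we are not aware of any regularity theorem for its weak critical points. Singularities do occur. The cone of Lawson and Osserman \cite{LO} is a singular Lipschitz graph over $\R^4$ of class $W^{2,2}_{\loc}$ with $H=0$, so it is critical for the Willmore energy.

The natural model is the theory of harmonic maps. There a small Morrey norm implies regularity, and stationary maps are smooth outside a closed $\cH^{n-2}$-null set, by the work of Evans \cite{Ev}, Bethuel \cite{Bet}, and Rivi\`ere and Struwe \cite{RS}. Two obstacles separate \eqref{energy} from this model.

i) The equation is invariant under reparametrization, so it cannot control the full gradient of $\Phi$. In the supercritical range no good coordinates are available in advance.

ii) For harmonic maps, the monotonicity formula carries smallness of the energy from one scale to all smaller scales. Without it partial regularity fails \cite{R95}. For \eqref{energy}, a radial variation produces quadratic curvature terms of both signs, and no such formula is known.

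\begin{problem*}
Let $n\ge3$. Does a scale invariant smallness condition on $\II$ imply regularity of critical points of \eqref{energy}? Is a critical point regular outside a closed set of zero $\cH^{n-2}$-measure?
\end{problem*}

We answer the first question in all dimensions, and the second for Lipschitz graphs of dimension three.

\subsection{Main results}
Constants depend only on $n,N,c_1,c_2,\Lambda$ unless stated otherwise.

\begin{theorem}[Regularity under Morrey smallness]\label{thmA}
Let $N>n\ge3$ and $\Lambda\ge1$. There is $\ep>0$ with the following property. Let $\Phi\colon B_1\to\R^N$ be a critical weak immersion such that
\begin{gather}
\Lambda^{-1}|x-x'|\le|\Phi(x)-\Phi(x')|\le\Lambda|x-x'|\quad\text{for all }x,x'\in B_1,\label{bilip}\\
r^{2-n}\int_{B_r(x)}|\II|^2\,dx\le\ep^2\quad\text{whenever }B_r(x)\subset B_1.\label{morrey}
\end{gather}
Then $\Phi(B_1)$ is a real analytic submanifold, and $|\na^j\II|\le C_j$ on $\Phi(B_{1/2})$ for all $j\ge0$.
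\end{theorem}

No smallness is required of the parametrization. The Lawson--Osserman cone shows that finiteness of the Morrey norm would not suffice.

We call $f$ a \emph{critical graph} if $x\mapsto(x,f(x))$ is a critical weak immersion. In dimension three we consider the following two cases:
\begin{equation}\label{cases}
\begin{aligned}
&\text{(i) $N=4$ and $\cE$ is the Willmore energy;}\\
&\text{(ii) $N\ge4$, $c_2>0$ and $3c_1+c_2>0$.}
\end{aligned}
\end{equation}
Case (ii) contains the total curvature. Our main theorem says that smallness at a single scale is enough.

\begin{theorem}[One-scale regularity]\label{thmB}
Let $n=3$, assume \eqref{cases}, and let $\Lambda\ge1$. There is $\ep>0$ such that every critical graph $f\in W^{2,2}(B_1,\R^{N-3})$ with
\[
|\na f|\le\Lambda\qquad\text{and}\qquad\int_{B_1}|\na^2f|^2\le\ep
\]
is real analytic in $B_{1/2}$ and satisfies $|\na^jf|\le C_j$ there for all $j\ge2$.
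\end{theorem}

The slope $\Lambda$ is arbitrary. This gives the analogue of the theorem of Evans and Bethuel.

\begin{corollary}[Partial regularity]\label{corP}
Assume \eqref{cases}. Let $U\subset\R^3$ be open and let $f\in W^{2,2}_{\loc}\cap W^{1,\infty}_{\loc}(U)$ be a critical graph. Then $f$ is real analytic outside a relatively closed set $\Sigma$ with $\cH^1(\Sigma)=0$.
\end{corollary}

\begin{corollary}[Energy gap]\label{corG}
Assume \eqref{cases}. Let $f\in W^{2,2}_{\loc}(\R^3)$ be a critical graph with $|\na f|\le\Lambda$ and $\liminf_{r\to\infty}r^{-1}\int_{B_r}|\na^2f|^2<\ep$, where $\ep$ is as in Theorem \ref{thmB}. Then $f$ is affine.
\end{corollary}

We do not settle the second part of the Problem for $n\ge4$, for immersions that are not locally graphs, or for the Willmore energy in higher codimension.

\subsection{Strategy of the proof}
The overall scheme is that of \cite{ST,GXZ}. The role of the antisymmetric potential is taken by rotation invariance. The only term of the equation which is merely integrable is a symmetric stress tensor, and it does not see antisymmetric test matrices. There are three steps.
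\begin{enumerate}
\item We test the equation with the Kirchhoff--Love displacements of plate theory, which are infinitesimal rotations up to an error proportional to the height over a plane. At each scale the Gauss map is then biharmonic up to an error which is linear in its mean oscillation. Summing over scales gives decay. A similar linear estimate underlies the argument of Chang, Wang and Yang \cite{CWY} for harmonic maps into spheres.
\item Once the Gauss map is H\"older continuous, Adams' lemma yields smoothness as in \cite{GXZ}.
\item In dimension three we replace monotonicity by a Caccioppoli inequality. The energy density is small at all scales along most spheres $|x|=r$. We show that these spheres carry little energy. We then test the dilation law with a Lipschitz cut-off whose gradient is supported on them, which bounds all the energy inside.
\end{enumerate}
The last step is the main new point. Its difficulty is that the equation involves second derivatives of the cut-off, which are not even measures. We control them by a square function estimate based on Dorronsoro's theorem \cite{Do}. Selecting slices by a maximal function is a device familiar from Lin's blow-up analysis \cite{Lin}. The heuristic reason for the choice $n=3$ is that a divergence free measure cannot charge a set of zero length (see \cite{ADHR}), and in this dimension the expected size of the singular set is $n-2=1$.

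Section \ref{s2} collects the tools and the conservation laws. The three steps occupy Sections \ref{s3}, \ref{s4} and \ref{s5}. Two convolution kernels are constructed in the appendix. We write $X\lesssim Y$ for $X\le CY$, and we sum over repeated indices.

\section{Preliminaries and auxiliary results}\label{s2}

\subsection{Function spaces and linear estimates}
For a ball $B$, let $[v]_B$ be the supremum of $\fint_{B'}|v-v_{B'}|$ over all balls $B'\subset B$, where $v_{B'}$ is the mean of $v$. The John--Nirenberg inequality gives $(\fint_B|v-v_B|^q)^{1/q}\le C_q[v]_B$ for $q<\infty$.

\begin{proposition}[Dorronsoro \cite{Do}]\label{dor}
For $v\in W^{1,2}(\R^3)$,
\[
\int_0^\infty\int_{\R^3}\ \inf_{\ell\text{ affine}}\Big(\fint_{B_t(x)}|v-\ell|^4\Big)^{1/2}\,\frac{dx\,dt}{t^3}\lesssim\int_{\R^3}|\na v|^2 .
\]
\end{proposition}

We also use the classical interior theory of linear systems; see \cite[Chapter 6]{Mo} and \cite{DK}.

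\begin{proposition}\label{lin}
Let $a$ be a H\"older continuous coefficient field satisfying the Legendre--Hadamard condition
\[
a(\xi\otimes\xi\otimes e)\cdot(\xi\otimes\xi\otimes e)\ge c|\xi|^4|e|^2,\qquad c>0.
\]
Suppose that $f\in W^{2,2}$ satisfies $\int a\na^2f\cdot\na^2\varphi=\int F\cdot\na^2\varphi$ for all $\varphi\in C_c^\infty$. If $F\in L^q$ with $2\le q<\infty$, then $f\in W^{2,q}_{\loc}$. If $a,F\in C^{l,\sigma}$ with $l\ge0$ and $0<\sigma<1$, then $f\in C^{l+2,\sigma}_{\loc}$. Both statements come with the corresponding interior estimates.
\end{proposition}

\subsection{Riesz potentials}
Let $I_1F=|x|^{1-n}*F$ and let $\mathcal M$ be the maximal operator.

\begin{lemma}[{Adams \cite[Proposition 3.1]{Ad}}]\label{adams}
Let $1<\lambda\le n$, and let $F\ge0$ satisfy $\int_{B_r(x)}F\le C_0r^{n-\lambda}$ for all balls. Then
\[
I_1F\le C\,C_0^{1/\lambda}(\mathcal MF)^{1-1/\lambda}.
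\]
In particular, if $F\in L^p$ with $1\le p<\infty$, then $I_1F\in L^q_{\loc}$ for all $q<p\lambda/(\lambda-1)$.
\end{lemma}

\subsection{Conservation laws}
Write $\Phi_i=\pa_i\Phi$. Let $P$ be the orthogonal projection onto the tangent space, so that $\II_{ij}=(I-P)\Phi_{ij}$. For $1\le p\le N$, let $D_pv=g^{ij}\Phi_i^p\,\pa_jv$ be the derivative of $v$ along $Pe_p$. We have
\begin{gather}
D_pP_{qr}=\II(Pe_p,Pe_q)\cdot e_r+\II(Pe_p,Pe_r)\cdot e_q,\label{DP}\\
\int D_pv\,d\mu=-\int vH_p\,d\mu\quad\text{for compactly supported }v\in W^{1,2}.\label{ibp}
\end{gather}
The second identity is $\Delta_g\Phi=H$. Both hold for weak immersions by the chain rule. In particular, $|\na P|$ and $|\II|$ are comparable.

The density $L=(c_1|H|^2+c_2|\II|^2)\sqrt{\det g}$ is a smooth function of $(\na\Phi,\na^2\Phi)$ which is quadratic in the second argument. Set
\[
A^i=\frac{\pa L}{\pa\Phi_i},\qquad M^{ij}=\frac{\pa L}{\pa\Phi_{ij}}=2\sqrt{\det g}\,\big(c_1g^{ij}H+c_2g^{ik}g^{jl}\II_{kl}\big).
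\]
Then $|A|\lesssim|\na^2\Phi|^2$, and each $M^{ij}$ is a normal vector. A critical point satisfies
\begin{equation}\label{EL}
\int A^i\cdot\pa_iw+M^{ij}\cdot\pa_{ij}w\,dx=0 .
\end{equation}
By mollification and dominated convergence, this holds for all compactly supported $w\in W^{2,2}\cap W^{1,\infty}$. The behaviour of $L$ under rotations and dilations of $\R^N$ gives the pointwise identities
\begin{align}
A^i\cdot\Omega\Phi_i+M^{ij}\cdot\Omega\Phi_{ij}&=0\qquad\text{for all }\Omega\in so(N),\label{rot}\\
A^i\cdot\Phi_i+M^{ij}\cdot\Phi_{ij}&=(n-2)L.\label{dil}
\end{align}

\begin{lemma}\label{laws}
Let $\Phi$ be a critical weak immersion and let $\psi\in C_c^\infty$.

{\rm(a)} We have
\[
(n-2)\int\psi L+\int A^i\cdot\Phi\,\pa_i\psi+\int M^{ij}\cdot\Phi\,\pa_{ij}\psi=0.
\]

{\rm(b)} Let $\Phi^0$ be an affine immersion, $\nu$ a constant normal vector of $\Phi^0$, and $(\tau^l)$ the tangent basis dual to $(\Phi^0_l)$. Put $\zeta=\Phi-\Phi^0$ and $\Omega=\pa_l\psi\,(\nu\otimes\tau^l-\tau^l\otimes\nu)$. Then
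\[
\int M^{ij}\cdot\nu\,\pa_{ij}\psi=-\int A^i\cdot(\pa_i\Omega)\zeta-\int M^{ij}\cdot\big(2(\pa_i\Omega)\pa_j\zeta+(\pa_{ij}\Omega)\zeta\big).
\]

{\rm(c)} There is a symmetric matrix field $S$ with $|S|\lesssim|\II|^2$ such that
\[
\int_B S:\na W(\Phi)+2\big(c_1P_{pq}H+c_2\II(Pe_p,Pe_q)\big)\cdot\pa_{pq}W(\Phi)\,d\mu=0
\]
whenever $W\colon\R^N\to\R^N$ is smooth and $W\circ\Phi$ vanishes near the boundary of the ball $B$.
\end{lemma}

\begin{proof}
For (a), take $w=\psi\Phi$ in \eqref{EL}, and use \eqref{dil} and $M^{ij}\cdot\Phi_j=0$.

For (b), take $w=\psi\nu+\Omega\zeta$. Since $\Omega\Phi^0_i=\pa_i\psi\,\nu$, we have
\begin{align*}
\pa_iw&=\Omega\Phi_i+(\pa_i\Omega)\zeta,\\
\pa_{ij}w&=\Omega\Phi_{ij}+\pa_{ij}\psi\,\nu+(\pa_j\Omega)\pa_i\zeta+(\pa_i\Omega)\pa_j\zeta+(\pa_{ij}\Omega)\zeta .
\end{align*}
The terms containing the undifferentiated matrix $\Omega$ cancel by \eqref{rot}.

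For (c), take $w=W\circ\Phi$ in $B$ and $w=0$ elsewhere. Define $S$ by
\[
\sqrt{\det g}\;S:X=A^i\cdot X\Phi_i+M^{ij}\cdot X\Phi_{ij}\qquad(X\in\R^{N\times N}).
\]
It is symmetric by \eqref{rot}. The right-hand side is the derivative at $s=0$ of $L((I+sX)\na\Phi,(I+sX)\na^2\Phi)$. Since $L$ does not change when tangent vectors are added to its second argument, we may replace $\na^2\Phi$ by $\II$ in this expression. Hence $|S|\lesssim|\II|^2$.
\end{proof}

\subsection{Scaling invariance}
If $\Phi$ is critical, so is $r^{-1}(\Phi(x_0+r\,\cdot)-\Phi(x_0))$. This rescaling preserves \eqref{bilip} and \eqref{morrey}. It also preserves the class of graphs and their slopes.

\section{H\"older continuity via decay estimates}\label{s3}

In this section $\Phi$ is critical and satisfies \eqref{bilip} and \eqref{morrey} on some ball. Our aim is the following estimate.

\begin{lemma}[Decay estimate]\label{decayA}
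There are $\ep,\tau\in(0,1)$ such that $[P]_{B_{\tau r}(x)}\le\frac12[P]_{B_r(x)}$ for every ball $B_r(x)$ in the domain.
\end{lemma}

We mollify $P$ in the ambient space. Let $K$ be the radial kernel of Lemma \ref{ker1}, extended radially to $\R^N$, and put $K_t=t^{-n}K(\cdot/t)$. Define
\[
m_t(x)=\int K_t(\Phi-\Phi(x))\,d\mu,\qquad P^t(x)=\frac1{m_t(x)}\int P\,K_t(\Phi-\Phi(x))\,d\mu .
\]
By \eqref{bilip}, these integrals involve only $B_{\Lambda t}(x)$. Set $R=4\Lambda$.

\begin{lemma}\label{oneA}
If $\ep$ is small and $B=B_{Rt}(x)$ lies in the domain, then $m_t(x),m_{2t}(x)\gtrsim1$ and
\[
|P^t(x)-P^{2t}(x)|\lesssim[P]_B\;t\Big(\fint_B|\II|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} Normalization.

We may assume $t=1$ and $\Phi(x)=0$. Put $b=[P]_B$ and $\delta=\|\II\|_{L^2(B)}$. Both are $\lesssim\ep$. Let $\Pi$ be an orthogonal projection of rank $n$ nearest to the mean $P_B$. After a rotation, $\Pi$ projects onto $\R^n\times\{0\}$. Write $\Phi=(y,z)$ accordingly. Below, $a,c\le n$ and $\alpha>n$.

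We have $|\na z|\lesssim|P-\Pi|$ and $z(x)=0$. The inequalities of Poincar\'e, John--Nirenberg and Morrey therefore give
\begin{equation}\label{flat}
\|P-\Pi\|_{L^2(B)}\lesssim\min(b,\delta),\qquad\sup_B|z|\lesssim\|P-\Pi\|_{L^{2n}(B)}\lesssim b .
\end{equation}
By \eqref{bilip}, it follows that $|y|>3$ near $\pa B$. Let $\mathbb D$ be the ball of radius $3$ in $\R^n$. For a function $F$ on $B$, define a distribution on $\mathbb D$ by
\[
\langle\widehat F,\psi\rangle=\int_BF\,\psi(y)\,d\mu.
\]
Applying \eqref{ibp} to $F\psi(y)$, for $F\in W^{1,2}(B)$, we get
\begin{equation}\label{push}
\big|\langle\pa_a\widehat F-\widehat{D_aF},\psi\rangle\big|\lesssim\|\psi\|_{C^1}\int_B|F|\big(|P-\Pi|+|\II|\big)\lesssim\delta\|F\|_{L^2}\|\psi\|_{C^1}.
\end{equation}

\textbf{Step 2.} The lower bound.

Fix $K^+\ge0$ in $C_c^\infty(\mathbb D)$ with integral one and with $K^+\gtrsim1$ on $|y|\le1$. For $s=1,2$, the function $K_s-K^+$ on $\R^n$ has mean zero, so it is the divergence of a field in $C_c^\infty(\mathbb D)$. By \eqref{flat} and by \eqref{push} with $F=1$,
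\[
m_s(x)=\int_BK_s(y)\,d\mu+O(\ep)=\int_BK^+(y)\,d\mu+O(\ep)\gtrsim1 .
\]
Here we used that $|y|\le1$ on $B_{1/\Lambda}(x)$. From now on let $F=P-P^2(x)$, where $P^2(x)$ is the mollification at scale $2$. By \eqref{flat} and the bound just proved, $\|F\|_{L^2(B)}\lesssim\min(b,\delta)$.

\textbf{Step 3.} The equation for $\widehat F$.

Write $X\equiv Y$ if $|\langle X-Y,\psi\rangle|\lesssim b\delta\|\psi\|_{C^m}$ for all $\psi\in C_c^\infty(\mathbb D)$ and some absolute constant $m$. This relation can be differentiated. Put $h^\alpha_{ac}=\II(Pe_a,Pe_c)\cdot e_\alpha$, which is symmetric in $a$ and $c$. By \eqref{DP}, up to errors $O(|\II||P-\Pi|)$, we have $D_aP_{c\alpha}=h^\alpha_{ac}$ and the two diagonal blocks of $D_aP$ vanish. Hence \eqref{push} gives
\begin{equation}\label{blocks}
\pa_a\widehat F_{c\alpha}\equiv\widehat h^\alpha_{ac}\equiv\pa_c\widehat F_{a\alpha},\qquad\pa_a\widehat F_{pq}\equiv0\quad\text{if }p,q\le n\text{ or }p,q>n .
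\end{equation}

Apply Lemma \ref{laws}(c) to the Kirchhoff--Love field
\[
W(y,z)=\psi(y)e_\alpha-z_\alpha\na\psi(y).
\]
The symmetric part of $\na W$ is $-z_\alpha\na^2\psi$. Since $S$ is symmetric, the first term contributes $O(b\delta^2)$. The second integrand equals
\[
2\big(c_1h^\alpha_{aa}\Delta\psi+c_2h^\alpha_{ac}\pa_{ac}\psi\big)+O\big(|\II|(|P-\Pi|+|z|)\big).
\]
Thus $c_1\Delta\widehat h^\alpha_{aa}+c_2\pa_{ac}\widehat h^\alpha_{ac}\equiv0$. By \eqref{blocks} this says $(c_1+c_2)\Delta\pa_a\widehat F_{a\alpha}\equiv0$. Differentiate in $y_c$ and use \eqref{blocks} again to get $\Delta^2\widehat F_{c\alpha}\equiv0$. Together with the last part of \eqref{blocks}, this gives $\Delta^2\widehat F\equiv0$.

\textbf{Step 4.} Conclusion.

By definition, $\int FK_2(\Phi)\,d\mu=0$. On $\R^n$ we have $K_1-K_2=\Delta^2\chi$ with $\chi\in C_c^\infty(\mathbb D)$. Therefore
\[
m_1(x)\big(P^1(x)-P^2(x)\big)=\int_BF\,(K_1-K_2)(\Phi)\,d\mu=\langle\Delta^2\widehat F,\chi\rangle+O\Big(\int_B|F||z|\Big)=O(b\delta).\qedhere
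\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{decayA}]
Suppose first that $B_{2R}$ lies in the domain, and put $b=[P]_{B_{2R}}$. We have $P^t\to P$ at Lebesgue points. Lemma \ref{oneA} and Fubini's theorem give
\[
\|P-P^1\|_{L^2(B_1)}\lesssim b\sum_{j\ge1}2^{-j}\|\II\|_{L^2(B_{2R})}\lesssim\ep b .
\]
Subtracting the mean of $P$ in the definition of $P^1$ shows that $P^1$ is Lipschitz on $B_1$ with constant $\lesssim b$. Hence, for $0<\theta<1$,
\[
\fint_{B_\theta}|P-P_{B_\theta}|\le C(\theta+\theta^{-n/2}\ep)\,b .
\]
Choose $\theta$ and then $\ep$ so that the right-hand side is at most $b/2$. Put $\tau=(1+2R/\theta)^{-1}$. If $B_s(x')\subset B_{\tau r}(x)$, then $B_{2Rs/\theta}(x')\subset B_r(x)$. The rescaled estimate therefore bounds the mean oscillation of $P$ on $B_s(x')$ by $\frac12[P]_{B_r(x)}$.
\end{proof}

\section{Higher order regularity}\label{s4}

Let $\Phi=(x,f)$ and $u=\na f$. Taking $w=(0,\varphi)$ in \eqref{EL} gives
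\begin{equation}\label{graph}
\int a(u)\na^2f\cdot\na^2\varphi+\mathcal A^i\cdot\pa_i\varphi=0 .
\end{equation}
Here $\mathcal A^i$ is quadratic in $\na^2f$, and $a$ and $\mathcal A^i$ are analytic in $u$. The coefficient $a$ satisfies the Legendre--Hadamard condition uniformly for bounded $u$, because
\[
a(u)(\xi\otimes\xi\otimes e)\cdot(\xi\otimes\xi\otimes e)=2(c_1+c_2)\sqrt{\det g}\,(g^{ij}\xi_i\xi_j)^2\,|(I-P)(0,e)|^2 .
\]

\begin{proposition}\label{smooth}
Let $f\in W^{2,2}(B_1)$ solve \eqref{graph}, and let $0<\sigma<1$. Suppose that $\|u\|_{C^{0,\sigma}(B_1)}\le C_0$ and $r^{2-n}\int_{B_r(x)}|\na^2f|^2\le C_0$ for all $B_r(x)\subset B_1$. Then $f$ is real analytic. For $j\ge2$ we have $|\na^jf|\le C(j,\sigma,C_0)$ on $B_{1/2}$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $\sigma$ and $C_0$.

\textbf{Step 1.} Morrey decay.

Let $B_{2r}(x_0)\subset B_1$ and put $v(x)=r^{-1}(f(x_0+rx)-f(x_0))-u(x_0)x$. Then $\|v\|_{C^1(B_2)}\lesssim r^\sigma$ and $\|\na^2v\|_{L^2(B_2)}\lesssim1$. Test the rescaled equation with $\chi^2v$, where $\chi\in C_c^\infty(B_2)$ equals one on $B_1$. The $\mathcal A$-term is $O(r^\sigma)$. So are the errors made by freezing $a$ and by commuting $\chi$ with derivatives. Thus
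\[
\int a(u(x_0))\na^2(\chi v)\cdot\na^2(\chi v)\lesssim r^\sigma.
\]
By Plancherel's theorem and the Legendre--Hadamard condition,
\begin{equation}\label{mdecay}
\int_{B_r(x_0)}|\na^2f|^2\lesssim r^{n-2+\sigma}.
\end{equation}

\textbf{Step 2.} Iteration.

Fix a ball $B\Subset B_1$ and let $\mathcal N$ be the fundamental solution of $\Delta$. For $\varphi\in C_c^\infty(B)$ we have $\pa_i\varphi=\pa_j\mathcal N*\pa_{ij}\varphi$. Hence \eqref{graph} has the form considered in Proposition \ref{lin}, with
\[
F^{ij}=\pa_j\mathcal N*(1_B\mathcal A^i),\qquad|F|\lesssim I_1\big(1_B|\na^2f|^2\big).
\]
Suppose $\na^2f\in L^q_{\loc}$ for some $q\ge2$. By \eqref{mdecay}, Lemma \ref{adams} applies with $p=q/2$ and $\lambda=2-\sigma$. Since $\frac{2-\sigma}{2-2\sigma}>1+\frac\sigma2$, it gives $F\in L^{q(1+\sigma/2)}_{\loc}$. Proposition \ref{lin} gives the same integrability for $\na^2f$. By iteration, $\na^2f\in L^q_{\loc}$ for all $q<\infty$.

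\textbf{Step 3.} Smoothness.

Now $a(u)$ and $F$ are locally of class $C^{0,\sigma}$, so $f\in C^{2,\sigma}_{\loc}$. If $f\in C^{l,\sigma}_{\loc}$ with $l\ge2$, then $a(u),F\in C^{l-1,\sigma}_{\loc}(B)$, and so $f\in C^{l+1,\sigma}_{\loc}$. Each step comes with estimates. Finally, smooth solutions of analytic elliptic systems are analytic \cite{Mo58}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Lemma \ref{decayA} and Campanato's criterion show that $P$ is $C^{0,\sigma}$ in $B_1$ for some $\sigma>0$, with uniform interior bounds. Fix $x_0$, and choose coordinates $\Phi=(y,z)$ in which $P(x_0)$ projects onto $\R^n\times\{0\}$.

On a ball $B_r(x_0)$ we have $|\na z|\le(2\Lambda)^{-1}$, where $r$ is uniform for $x_0\in B_{1/2}$. By \eqref{bilip}, the map $y$ is bi-Lipschitz on this ball. By invariance of domain, its image is open and contains a ball of radius $r/(2\Lambda)$ about $y(x_0)$. So $\Phi(B_r(x_0))$ is the graph of $f=z\circ y^{-1}$.

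The gradient $\na f$ is a smooth function of $P\circ y^{-1}$. Hence $f\in W^{2,2}\cap C^{1,\sigma}$, and $\na^2f$ inherits the Morrey bound \eqref{morrey} up to a constant.

By \eqref{DP}, the energy can be expressed through $P$, $DP$ and $\mu$. It is therefore invariant under this change of variables. The variation $w=(0,\varphi(y))$ of $\Phi$ corresponds to the variation $f+s\varphi$ of the graph, so $f$ solves \eqref{graph}. Proposition \ref{smooth} completes the proof.
\end{proof}

\section{Partial regularity in dimension three}\label{s5}

From now on $n=3$, \eqref{cases} holds, and $\Phi=(x,f)$ is critical with $u=\na f$ and $|u|\le\Lambda$. Note that $|A|\lesssim|\na u|^2$, and that $|\II|$ is comparable to $|\na u|$. Define
\[
\Theta(x,t)=\frac1t\int_{B_t(x)}|\na u|^2,
\]
\[
\beta(x,t)=\inf_{c}\Big(\fint_{B_t(x)}|u-c|^4\Big)^{1/4},\qquad
\gamma(x,t)=\inf_q\Big(\fint_{B_t(x)}|u-\na q|^4\Big)^{1/4},
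\]
where $c$ is constant and $q$ is a polynomial of degree at most two. These quantities are scale invariant. The Sobolev--Poincar\'e inequality gives
\[
\gamma\le\beta\lesssim\Theta^{1/2}.
\]

Allowing arbitrary affine maps in place of $\na q$ changes $\gamma$ by at most a constant factor. Indeed, test $\pa_iu_j=\pa_ju_i$ against a bump function on the unit ball. This bounds the antisymmetric part of the gradient of an affine map $\ell$ by $C\|u-\ell\|_{L^4}$. If $f$ is defined on $B_{10}$, we may therefore extend $u-u_{B_{10}}$ to $\R^3$ and apply Proposition \ref{dor}. We obtain
\begin{equation}\label{dorloc}
\int_0^2\int_{B_5}\gamma(x,t)^2\,\frac{dx\,dt}{t^3}\lesssim\int_{B_{10}}|\na u|^2 .
\end{equation}

\subsection{Estimates at one scale}
In the next two lemmas $f$ is defined on $B_1$. We write $\Theta,\beta,\gamma$ for the values at $(0,1)$, and we assume $\Theta\le1$. Let $f^0$ be the affine map with $f^0(0)=f(0)$ and gradient $u^0=u_{B_1}$. Put $\Phi^0=(x,f^0)$, let $g_0$ be its metric, and let $\Delta_0=g_0^{ij}\pa_{ij}$.

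\begin{lemma}\label{oneB}
For every $\psi\in C_c^\infty(B_1)$,
\begin{align}
\Big|\int M^{ij}\pa_{ij}\psi\Big|&\lesssim\big(\gamma\Theta^{1/2}+\beta\Theta\big)\|\psi\|_{C^4},\label{b1}\\
\Big|\int M^{ij}\cdot(\Phi-\Phi(0))\,\pa_{ij}\psi\Big|&\lesssim\beta\Theta^{1/2}\|\psi\|_{C^2},\label{b2}\\
\Big|\int\Delta_0f\,\Delta_0\psi\Big|&\lesssim\beta\Theta^{1/2}\|\psi\|_{C^4}.\label{b3}
\end{align}
\end{lemma}

\begin{proof}
Let $\zeta=\Phi-\Phi^0$. Morrey's inequality gives $\|\zeta\|_{L^\infty}+\|\na\zeta\|_{L^4}\lesssim\beta$. Since $M^{ij}$ is normal to $\Phi$,
\begin{equation}\label{tang}
M^{ij}\cdot\Phi^0_l=-M^{ij}\cdot\pa_l\zeta .
\end{equation}
Since $\Phi-\Phi(0)=x_l\Phi^0_l+\zeta$, this proves \eqref{b2}.

For \eqref{b1}, assume $\|\psi\|_{C^4}\le1$. We treat the components tangent to $\Phi^0$ by \eqref{tang}, and the normal components by Lemma \ref{laws}(b). The term containing $A$ is $O(\beta\Theta)$. Every other term is a sum of integrals
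\[
\int k(u)\,\pa^2f\;V\,\chi .
\]
Here $k$ is smooth, $\pa^2f$ is a component of $\na^2f$, and $(V,\chi)$ is a pair of components of either $(\na\zeta,\na^2\psi)$ or $(\zeta,\na^3\psi)$.

Replacing $k(u)$ by $k(u^0)$ costs $O(\beta^2\Theta^{1/2})=O(\beta\Theta)$. Let $q$ attain the infimum in $\gamma$, with $q(0)=f(0)$. Then
\[
\|f-q\|_{L^\infty}+\|\na(f-q)\|_{L^4}\lesssim\gamma,\qquad\|q-f^0\|_{C^2}\lesssim\beta.
\]
Replace $V$ by the polynomial $V'$ obtained by using $q$ in place of $f$. This costs $O(\gamma\Theta^{1/2})$. In both cases $\chi$ is a derivative of $\psi$ whose order exceeds the degree of $V'$, so $\int V'\chi=0$. As $\pa^2q$ is constant, one integration by parts gives
\[
\int\pa^2f\;V'\chi=\int\pa^2(f-q)\,V'\chi=O(\gamma\beta)=O(\gamma\Theta^{1/2}).
\]
This proves \eqref{b1}.

Finally, let $e\in\R^{N-3}$ be a unit vector. Then $\nu=(-(u^0)^Te,e)$ is normal to $\Phi^0$, and
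\[
M^{ij}\cdot\nu=2\sqrt{\det g_0}\,\big(c_1g_0^{ij}g_0^{kl}+c_2g_0^{ik}g_0^{jl}\big)\pa_{kl}f\cdot e+O\big(|u-u^0||\na u|\big).
\]
Integrated against $\pa_{ij}\psi$, the main term gives $2\sqrt{\det g_0}\,(c_1+c_2)\int e\cdot\Delta_0f\,\Delta_0\psi$. So \eqref{b3} follows from \eqref{b1}.
\end{proof}

\begin{lemma}\label{excess}
For $0<\kappa\le\theta\le1/8$,
\begin{align}
\gamma(0,\theta)^2&\lesssim\theta^4\gamma^2+\kappa^{-14}\beta^2\Theta+(\theta\kappa)^{-3/2}\int_{B_{1/2}}\gamma(x,3\kappa)^2\,dx,\label{ex1}\\
\beta(0,\theta)^2&\lesssim\theta^2\Theta+\kappa^{-14}\Theta^2+\theta^{-3/2}\kappa^{1/2}\Theta.\label{ex2}
\end{align}
\end{lemma}

\begin{proof}
Let $f_\kappa$ and $u_\kappa$ be the convolutions of $f$ and $u$ with an even mollifier supported in $B_\kappa$. This mollification preserves affine maps. By \eqref{b3},
\[
|\Delta_0^2f_\kappa|\lesssim\kappa^{-7}\beta\Theta^{1/2}\quad\text{on }B_{3/4}.
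\]
Apply the interior $W^{4,4}$ estimate for $\Delta_0^2$ to $f_\kappa$ minus a quadratic polynomial, and to $f_\kappa$ minus an affine one. Since $W^{4,4}\subset C^3$, we get on $B_{1/2}$
\[
|\na^2u_\kappa|\lesssim\gamma+\kappa^{-7}\beta\Theta^{1/2},\qquad|\na u_\kappa|\lesssim\beta+\kappa^{-7}\beta\Theta^{1/2}.
\]
Taylor's formula for $f_\kappa$ now gives the first two terms in \eqref{ex1} and \eqref{ex2}.

It remains to estimate $u-u_\kappa$. Let $\{x_i\}$ be a maximal $\kappa$-separated subset of $B_\theta$. We have $\fint_{B_\kappa(x_i)}|u-u_\kappa|^4\lesssim\gamma(x_i,2\kappa)^4$. Hence
\[
\Big(\fint_{B_\theta}|u-u_\kappa|^4\Big)^{1/2}\lesssim\theta^{-3/2}\kappa^{3/2}\sum_i\gamma(x_i,2\kappa)^2 .
\]
For \eqref{ex1}, use $\gamma(x_i,2\kappa)\lesssim\gamma(x,3\kappa)$ for $x\in B_\kappa(x_i)$. For \eqref{ex2}, use $\gamma(x_i,2\kappa)^2\lesssim\kappa^{-1}\int_{B_{2\kappa}(x_i)}|\na u|^2$. In both cases the balls have bounded overlap.
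\end{proof}

\subsection{A Caccioppoli inequality}
The following estimate replaces the monotonicity formula.

\begin{proposition}\label{cacc}
Let $f$ be defined on $B_{10}$, and put $E=\int_{B_{10}}|\na u|^2$ and $\beta_0=\beta(0,10)$. There is $\ep_1>0$ such that $E\le\ep_1$ implies
\[
\int_{B_1}|\na u|^2\lesssim\beta_0E^{1/2}+E^{1+1/58}.
\]
\end{proposition}

\begin{proof}
We may assume $E>0$ and $\Phi(0)=0$. Recall that $\beta_0^2\lesssim E$. The proof has six steps.

\textbf{Step 1.} Good spheres.

For $I\subset\R$, let $\omega(I)$ be the integral of $|\na u|^2$ over $\{x\in B_{10}:|x|\in I\}$. By the weak type estimate for the one-dimensional maximal function, there is an absolute constant $C_1$ such that the compact set
\[
G=\big\{r\in[2,3]:\ \omega((r-s,r+s))\le C_1Es\text{ for all }s>0\big\}
\]
has measure at least $1/2$. Set
\[
Z=\{x:|x|\in G\},\qquad T=\{(x,t):0<t\le1,\ \dist(x,Z)\le t\}.
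\]
If $(x,t)\in T$, then $|x|\le4$, and $(x,s)\in T$ for all $s\in[t,1]$. The definition of $G$ gives
\begin{equation}\label{dens}
\Theta(x,t)\lesssim E\qquad\text{if }\dist(x,Z)\le t\le2 .
\end{equation}
Thus, for small $\ep_1$, Lemmas \ref{oneB} and \ref{excess} apply on $B_t(x)$ for every $(x,t)\in T$.

A ball of radius $t$ meets a sphere in a set of area $\l.esssim t^2$. So Fubini's theorem also gives
\begin{equation}\label{sphere}
\int_{|x|=r}\Theta(x,t)\,d\cH^2\lesssim t\,\omega((r-t,r+t))\lesssim t^2E\qquad\text{if }\dist(r,G)\le t\le1 .
\end{equation}
Our basic quantity is
\[
\Gamma=\iint_T\gamma(x,t)^2\,\frac{dx\,dt}{t^3}.
\]
By \eqref{dorloc}, $\Gamma\lesssim E$.

\textbf{Step 2.} Two estimates for $\beta$.

We claim that
\begin{equation}\label{carl}
\iint_T\beta^2\,\frac{dx\,dt}{t}\lesssim\beta_0^2+\Gamma,\qquad\iint_T\beta^2\Theta\,\frac{dx\,dt}{t^3}\lesssim E^2 .
\end{equation}
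Fix $(x,t)\in T$. For $t_j=2^jt\le1$, let $q_j$ attain the infimum in $\gamma(x,t_j)$. Then $|\na^2q_j-\na^2q_{j+1}|\lesssim\gamma(x,t_{j+1})/t_j$, and the last $q_j$ satisfies $|\na^2q_j|\lesssim\beta_0$. Moreover, $\beta(x,t)\lesssim\gamma(x,t)+t|\na^2q_0|$. Summing and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{hardy}
\beta(x,t)^2\lesssim t^2\beta_0^2+\sum_{j\ge0,\ 2^jt\le1}2^{-j}\gamma(x,2^jt)^2 .
\end{equation}
Since $(x,2^jt)\in T$, the first claim follows by integration.

For the second claim, note that $\int_{B_4}\Theta(x,t)\,dx\lesssim t^2E$. So the first term of \eqref{hardy} contributes $\lesssim\beta_0^2E\lesssim E^2$. For the other terms, let $s=2^jt\le1$. We use
\[
\gamma(x,s)^2\lesssim s^{-3}\int_{B_s(x)}\gamma(x',2s)^2\,dx'.
\]
If $\dist(x',Z)\le2s$, then \eqref{dens} gives
\[
\int_{B_s(x')}\Theta(x,t)\,dx\lesssim t^2s\,\Theta(x',2s)\lesssim t^2sE.
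\]
Therefore
\[
\int_{\dist(x,Z)\le t}\gamma(x,s)^2\,\Theta(x,t)\,dx\lesssim\frac{t^2}{s^2}\,E\int_{B_5}\gamma(x',2s)^2\,dx' .
\]
Integrate against $dt/t^3$ and use $dt/t=ds/s$. By \eqref{dorloc}, the result is $\lesssim E^2$ uniformly in $j$. Summing with the weights $2^{-j}$ proves \eqref{carl}.

\textbf{Step 3.} Improved bound for $\Gamma$.

Apply \eqref{ex1} on $B_t(x)$, and integrate over $T$ against $dx\,dt/t^3$. On the left, substitute $s=\theta t$. If $(x,s)\in T$ and $s\le\theta$, then $(x,s/\theta)\in T$. The part of $\Gamma$ with $s\ge\theta$ is at most $C_\theta\beta_0^2$. So the left-hand side is at least $\theta^2(\Gamma-C_\theta\beta_0^2)$.

On the right, \eqref{dorloc} gives
\[
\int_0^1\int_{B_5}\gamma(x,3\kappa t)^2\,\frac{dx\,dt}{t^3}\lesssim\kappa^2E.
\]
Together with \eqref{carl}, this yields
\[
\theta^2(\Gamma-C_\theta\beta_0^2)\le C\big(\theta^4\Gamma+\kappa^{-14}E^2+\theta^{-3/2}\kappa^{1/2}E\big).
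\]
Fix $\theta\le1/8$ with $C\theta^2\le1/2$. Take $\kappa=E^{2/29}$, which is at most $\theta$ if $\ep_1$ is small. Since $\Gamma$ is finite, we conclude that
\begin{equation}\label{Gam}
\Gamma\lesssim\beta_0^2+E^{1+1/29}.
\end{equation}

\textbf{Step 4.} The energy on the good spheres.

Let $\psi$ and $\eta$ be the kernels of Lemma \ref{ker2}, and let $h=1_Z\na u$. Then
\[
\int_Z|\na u|^2=\int(\eta*\na u)\cdot h+\int_0^1\int(\psi_t*\na u)\cdot(\psi_t*h)\,\frac{dx\,dt}t .
\]
The function $\psi_t*h(x)$ vanishes unless $(x,t)\in T$. Since $\int\psi=0$, integration by parts gives $|\psi_t*\na u(x)|\lesssim\gamma(x,t)/t$. Similarly, $|\eta*\na u|\lesssim\beta_0$ on $Z$. By the Cauchy--Schwarz inequality and \eqref{planch}, the right-hand side is $\lesssim(\beta_0+\Gamma^{1/2})\|h\|_{L^2}$. Hence
\begin{equation}\label{good}
\int_Z|\na u|^2\lesssim\beta_0^2+\Gamma .
\end{equation}

\textbf{Step 5.} The dilation law with a rough cut-off.

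Define
\[
\varphi(x)=\big|G\cap(|x|,\infty)\big|.
\]
This function is Lipschitz and nonnegative, and $|\na\varphi|=1_Z$ almost everywhere. It vanishes outside $B_3$, and $\varphi\ge1/2$ on $B_2$. Put
\[
J(\chi)=\int M^{ij}\cdot\Phi\,\pa_{ij}\chi.
\]
Apply Lemma \ref{laws}(a) to $\eta_s*\varphi$ and let $s\to0$. The gradients $\eta_s*\na\varphi$ are bounded and converge almost everywhere to $\na\varphi$. Also $L\ge0$ by \eqref{cases}, and $|\Phi|\lesssim1$. Therefore
\begin{equation}\label{poho}
\int_{B_2}L\lesssim\int_Z|\na u|^2+\limsup_{s\to0}|J(\eta_s*\varphi)| .
\end{equation}
By Lemma \ref{ker2},
\[
J(\eta_s*\varphi)=J(\eta*\varphi)+\int_s^1\int(\psi_t*\varphi)(x)\,J\big(\psi_t(\cdot-x)\big)\,\frac{dx\,dt}t .
\]
Estimate \eqref{b2}, rescaled to $B_{10}$, gives $|J(\eta*\varphi)|\lesssim\beta_0E^{1/2}$.

Put $\alpha(x,t)=t^{-1}|\psi_t*\varphi(x)|$. If $B_t(x)$ misses $Z$, then $\varphi$ is constant on it. So $\alpha$ is supported in $T$ for $t\le1$. It is also radial in $x$, and $|x|\ge1$ on $T$. By \eqref{sphere} and \eqref{planch},
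\begin{equation}\label{alpha}
\iint_T\alpha^2\Theta\,\frac{dx\,dt}{t^3}\lesssim E\iint_T\alpha^2\,\frac{dx\,dt}t\lesssim E\,\|\na\varphi\|_{L^2}^2\lesssim E .
\end{equation}

For $(x,t)\in T$, split $\Phi=\Phi(x)+(\Phi-\Phi(x))$ in the definition of $J$. Rescaling \eqref{b1} and \eqref{b2} to $B_t(x)$ gives
\[
\big|J\big(\psi_t(\cdot-x)\big)\big|\lesssim t^{-3}\,\Theta^{1/2}\big(\gamma+\beta\Theta^{1/2}+t\beta\big),
\]
with all quantities evaluated at $(x,t)$. By the Cauchy--Schwarz inequality, \eqref{alpha} and \eqref{carl}, the double integral above is bounded, uniformly in $s$, by a constant times
\[
\iint_T\alpha\Theta^{1/2}\big(\gamma+\beta\Theta^{1/2}+t\beta\big)\frac{dx\,dt}{t^3}\lesssim E^{1/2}\big(\Gamma+E^2+\beta_0^2\big)^{1/2}.
\]
Inserting this, \eqref{good} and \eqref{Gam} into \eqref{poho}, we obtain
\begin{equation}\label{Lbound}
\int_{B_2}L\lesssim\beta_0E^{1/2}+E^{1+1/58}.
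\end{equation}

\textbf{Step 6.} Coercivity.

In case (ii) of \eqref{cases}, the inequality $|H|^2\le3|\II|^2$ gives $L\gtrsim|\na u|^2$, and the proof is complete.

In case (i) we use a classical null Lagrangian; compare \cite{CL} for surfaces. Let $X=u/\sqrt{1+|u|^2}$. The matrix $\na X$ represents the shape operator of the graph. Hence, for any constant vector $X^0$,
\[
|H|^2-|\II|^2=(\pa_iX^i)^2-\pa_iX^j\pa_jX^i=\pa_i\big[(X^i-X^{0,i})\pa_jX^j-(X^j-X^{0,j})\pa_jX^i\big]
\]
in the sense of distributions. Take $X^0=X_{B_2}$, and test with a cut-off $0\le\chi\le1$ supported in $B_2$ and equal to one on $B_1$. This gives
\[
\int_{B_1}|\II|^2\,dx\le\int_{B_2}|H|^2\,dx+C\beta_0E^{1/2}.
\]
The conclusion follows from \eqref{Lbound}.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Let $\Theta=\Theta(0,1)$ and $0<\theta\le1/8$. Assume that $\Theta$ is small depending on $\theta$. Taking $\kappa=\Theta^{2/29}$ in \eqref{ex2} gives
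\[
\beta(0,\theta)\le C\theta\,\Theta^{1/2}+C_\theta\Theta^{1/2+1/58}.
\]
We also have $\Theta(0,\theta)\le\Theta/\theta$. Proposition \ref{cacc}, rescaled to $B_\theta$, therefore yields
\[
\Theta(0,\theta/10)\lesssim\beta(0,\theta)\,\Theta(0,\theta)^{1/2}+\Theta(0,\theta)^{1+1/58}\le C\theta^{1/2}\Theta+C_\theta\Theta^{1+1/58}.
\]
Choose $\theta$ small, put $\tau=\theta/10$, and then choose $\ep_2$ small. By scaling, for every ball $B_r(x)\subset B_1$,
\[
\Theta(x,r)\le\ep_2\quad\Longrightarrow\quad\Theta(x,\tau r)\le\tfrac12\,\Theta(x,r).
\]

Set $\ep=\ep_2/4$. Then $\Theta(x,1/4)\le\ep_2$ for all $x\in B_{3/4}$. Iteration gives $\Theta(x,r)\lesssim r^{2\sigma}$ for these $x$, all $r\le1/4$, and some $\sigma\in(0,1)$. By Morrey's Dirichlet growth theorem, $u$ is locally $C^{0,\sigma}$ in $B_{3/4}$ with uniform bounds. Proposition \ref{smooth}, applied on small balls, completes the proof.\qed

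\begin{proof}[Proof of Corollary \ref{corP}]
The statement is local, so we may assume $|\na f|\le\Lambda$. Let $\Sigma$ be the set of points that have no neighbourhood in which $f$ is analytic. It is relatively closed. If $x\in\Sigma$, Theorem \ref{thmB} gives $r^{-1}\int_{B_r(x)}|\na^2f|^2>\ep$ for all small $r$. Since $|\na^2f|^2\in L^1_{\loc}$, the set of such points has zero $\cH^1$-measure \cite[Section 2.4.3]{EG}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corG}]
By Theorem \ref{thmB} and scaling, $|\na^2f|\le C/r$ on $B_{r/2}$ along a sequence $r\to\infty$.
\end{proof}

\appendix
\section{Two convolution kernels}

Both constructions are standard.

\begin{lemma}\label{ker1}
There is $K\in C_c^\infty(B_1)$, a smooth function of $|y|^2$ on $\R^n$, such that $\int K=1$ and $K-2^{-n}K(\cdot/2)=\Delta^2\chi$ for some smooth $\chi$ supported in $\overline{B_2}$.
\end{lemma}

\begin{proof}
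Combine two radial bumps supported in disjoint annuli so that $\int K=1$ and $\int|y|^2K=0$. The Fourier transform of $K-2^{-n}K(\cdot/2)$ is then an entire function of $\xi\cdot\xi$ with a zero of order at least two at the origin. Divide it by $(\xi\cdot\xi)^2$ and apply the Paley--Wiener theorem.
\end{proof}

\begin{lemma}[Calder\'on's formula]\label{ker2}
There are smooth radial functions $\psi,\eta$ on $\R^3$, with $\psi\in C_c^\infty(B_1)$, $\operatorname{supp}\eta\subset\overline{B_2}$, $\int\psi=0$ and $\int\eta=1$, such that, writing $\psi_t=t^{-3}\psi(\cdot/t)$ and $\eta_s=s^{-3}\eta(\cdot/s)$,
\[
\eta_s=\eta+\int_s^1\psi_t*\psi_t\,\frac{dt}t\qquad(0<s<1),
\]
and
\begin{equation}\label{planch}
\int_0^\infty\|\psi_t*h\|_{L^2}^2\frac{dt}t=\|h\|_{L^2}^2,\qquad\int_0^\infty\|\psi_t*\varphi\|_{L^2}^2\frac{dt}{t^3}=C\|\na\varphi\|_{L^2}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be the Laplacian of a nonzero radial bump, normalized so that its Fourier transform satisfies $\int_0^\infty(\mathcal F\psi)(t\xi)^2\,dt/t=1$ for $\xi\ne0$. Define $\eta$ by
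\[
\mathcal F\eta(\xi)=1-\int_0^1(\mathcal F\psi)(t\xi)^2\,\frac{dt}t.
\]
This is a Schwartz function, equal to $\int_1^\infty(\mathcal F\psi)(t\xi)^2\,dt/t$ for $\xi\ne0$. The formula for $\eta_s$ follows, and letting $s\to0$ in it shows that $\eta$ is supported in $\overline{B_2}$. Plancherel's theorem gives \eqref{planch}.
\end{proof}

\end{document}
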